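\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm II}}
\newcommand{\sth}{{\scriptscriptstyle\rm III}}
\newcommand{\bt}{{\bar t}}
\newcommand{\bx}{{\bar x}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Ee}{\mathsf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gln}{\mathfrak{gl}_n}
\newcommand{\oN}{\mathfrak{o}_{2n+1}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\col}{col}

\title{A Short Proof of the Rectangular Recurrence Relations\\
in $\gln$ and $\oN$ Invariant Integrable Models}
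\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rectangular recurrence relations of Liashyk, Pakuliak and Ragoucy for
off-shell Bethe vectors are proved by one argument, which covers the $\gln$ and
$\oN$ symmetries and all values of the indices. Sums over partitions are read
as shuffle products. Adding a string of Bethe parameters is then a homomorphism
into triangular matrices, and the recurrence relations are entries of a single
matrix identity. The only sum of rational functions to be evaluated is a
commutator of two constant functions, which is a residue at infinity.
\end{abstract}

\section{Introduction}

The setting of this paper is the algebraic Bethe ansatz for quantum integrable
models with a $\gln$- or $\oN$-invariant $R$-matrix. The off-shell Bethe vectors
of such a model are polynomials in the entries $T_{i,j}(u)$ of the monodromy
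matrix, applied to a vacuum. They can be built by nesting \cite{KR,Res} or by
projecting products of currents \cite{EKhP,HLPRS17,LP21}. The resulting
expressions are long, and in applications such as scalar products \cite{LPR-SP}
one works with recurrence relations instead.

Relations that add one Bethe parameter at an end of the Dynkin diagram appear in
\cite{HLPRS17,LP21}. Inner nodes were treated for $U_q(\gln)$ in \cite{LP22}.
Liashyk, Pakuliak and Ragoucy \cite[Theorems 3.1 and 4.1]{LPR} found the general
family for $\gln$ and $\oN$. It has one relation for each pair of indices
$\ell<k$, involving the rectangle of entries $T_{i,j}(z)$ with $i\le\ell$ and
$j\ge k$. Their starting point consists of two formulas: the action on Bethe
vectors of the upper right entry of $T(z)$, and that of the simple root zero
modes. The $\gln$ case takes two inductions. The orthogonal case is sketched in
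thirteen steps over three ranges of indices. It uses six identities between
rational functions, together with variants of them, and takes $n=1$ from
\cite{LPRS19}. The same authors later adopted the two formulas as a definition
of Bethe vectors for all classical series \cite{LPR26a}, and verified it for
projections of currents \cite{LPR26b}. In \cite{LPR26a} the recurrence relations
are paired with formulas for the action of all the entries $T_{i,j}(z)$, from
which they can be derived.

Our purpose is to prove both theorems of \cite{LPR}, stated together as
Theorem~\ref{main}, more simply. We start from the same two formulas and use no
other action formula and no known recurrence relation. There are three steps.
\begin{itemize}\itemsep=0pt
\item Adding a string of parameters is multiplicative for the shuffle product
(Proposition~\ref{hom}).
\item The coefficients of all the recurrence relations are obtained by adding
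strings to constant functions with one extra color. One commutator of constant
functions (Lemma~\ref{root}) therefore gives all the identities that these
coefficients must satisfy (Proposition~\ref{inter}).
\item Consequently the two sides of the relations, arranged in matrices, obey
the same linear equation under the zero modes. Their equality spreads from the
upper right corner.
\end{itemize}
No sum over partitions has to be rearranged or symmetrized, and the induction
step is the same throughout the matrix.

Several ingredients are known. Descending from the corner with zero modes, and
separating terms by their twisting parameters, is the method of
\cite{HLPRS20,LP21,LPR}. Shuffle algebras and their specializations along strings
go back to Feigin and Odesskii \cite{FO}. Factorized formulas for root vectors,
of which Lemma~\ref{root} is an instance, are given for type $B$ by Hu and
Tsymbaliuk \cite{HT}. Proposition~\ref{inter} is analogous to the fact that a
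triangular factor of the universal $R$-matrix intertwines the standard and
Drinfeld coproducts \cite{GTW}. Our contribution is the reduction of the
recurrence relations to these structures. Everything we need about them is proved
below.

Section~\ref{prelim} fixes the notation. Section~\ref{statement} states the two
action formulas and the theorem, which is proved in Section~\ref{matrix}.
Section~\ref{conclusion} concludes, and two lemmas are proved in the appendices.

\section{Preliminaries}\label{prelim}

\subsection{Algebraic context}

Matrix indices run over $I=\{n',\dots,n\}$ and colors over a set $J$, where
\[
n'=1,\quad J=\{1,\dots,n-1\}\quad\text{for }\gln,\qquad
n'=-n,\quad J=\{0,\dots,n-1\}\quad\text{for }\oN .
\]
We take $n\ge2$ for $\gln$ and $n\ge1$ for $\oN$. Fix $c\ne0$ and a generic
parameter $z$, and put
\[
\kappa_s=s-\tfrac12,\qquad z_s=z-c\kappa_s,\qquad
\sigma_m=\begin{cases}1,&m>0,\\-1,&m\le0.\end{cases}
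\]

{\bf Models.}
Let $\Ee_{i,j}$ be the matrix units, $\mathbf P=\sum\Ee_{i,j}\otimes\Ee_{j,i}$,
$\mathbf Q=\sum\Ee_{i,j}\otimes\Ee_{-i,-j}$, and
\[
R(u,v)=\mathbf I\otimes\mathbf I+\frac{c\,\mathbf P}{u-v}
-\frac{c\,\mathbf Q}{u-v+c\kappa_n},
\]
the last term being omitted for $\gln$. A model consists of a matrix $T(u)$ and
a vector $\vac$ with
\begin{gather*}
R(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u,v),\qquad
T_{i,j}(u)=\chi_i\delta_{i,j}+\frac cu\,\sT_{i,j}+O(u^{-2}),\\
T_{i,j}(u)\vac=0\quad(i>j),\qquad T_{i,i}(u)\vac=\lambda_i(u)\vac .
\end{gather*}
The twisting parameters $\chi_i$ are nonzero. For $\oN$ one requires $\chi_0=1$,
$\chi_i\chi_{-i}=1$ and $T(u)^{\rm t}\,T(u+c\kappa_n)=\mathbf I$, where
$(M^{\rm t})_{i,j}=M_{-j,-i}$. In that case \cite{LP21}
\begin{equation}\label{lam}
\lambda_{-j}(z)=\frac1{\lambda_n(z_n)}\prod_{s=j}^{n-1}
\frac{\lambda_{s+1}(z_s)}{\lambda_s(z_s)},\qquad j=0,\dots,n .
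\end{equation}

{\bf Zero modes.}
For $s\in J$ put $\sT_s=\sT_{s+1,s}$ and $\sE_s=\Ee_{s,s+1}-\Ee_{-s-1,-s}$,
omitting the second term for $\gln$. The coefficient of $u^{-1}$ in the $RTT$
relation gives, entry by entry,
\begin{equation}\label{comm}
[\sT_s,T(z)]=\chi_{s+1}\,T(z)\,\sE_s-\chi_s\,\sE_s\,T(z).
\end{equation}

\subsection{Bethe vectors}

A collection $\bt$ consists of finite sets $\bt^s$ of parameters of color $s$.
Unless stated otherwise, $\bt^s=\varnothing$ for $s\notin J$. We use the
functions
\begin{gather*}
g(u,v)=\frac c{u-v},\qquad h(u,v)=\frac{u-v+c}c,\qquad
\alpha_s(u)=\frac{\lambda_s(u)}{\lambda_{s+1}(u)},\\
\gamma_0(u,v)=\frac{u-v+c/2}{u-v},\qquad
\gamma_s(u,v)=\frac{g(u,v)}{h(v,u)}\quad(s>0).
\end{gather*}
When an argument is a set, the product over its elements is meant. Put
$\alpha(\bt)=\prod_s\alpha_s(\bt^s)$ and, as in \cite{LPR-SP},
\[
\Omega(\bar u|\bar v)=\prod_{s\ge0}\gamma_s(\bar u^s,\bar v^s)\,
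\frac{h(\bar v^{s+1},\bar u^s)}{g(\bar u^{s+1},\bar v^s)} .
\]
This function is multiplicative under unions in each argument.

{\bf Strings.}
For $p\in\mathbb Z$ define a parameter $x_p$ of color $\col(p)$ by
\[
x_s=z,\qquad x_{-s-1}=z_s,\qquad \col(s)=\col(-s-1)=s\qquad(s\ge0).
\]
For $\ell\le k$ the \emph{string} $\bx_{\ell,k}$ is the collection
$\{x_\ell,\dots,x_{k-1}\}$. The definition of $\alpha_s$ and \eqref{lam} give
$\alpha(x_p)=\lambda_p(z)/\lambda_{p+1}(z)$, so that
\begin{equation}\label{alx}
\alpha(\bx_{\ell,k})=\lambda_\ell(z)/\lambda_k(z),\qquad \ell,k\in I .
\end{equation}
Since $1/g(z,z)=\gamma_0(z,z_0)=h(z_{s+1},z_s)=0$, we also have
\begin{equation}\label{zero}
\Omega(x_{p+1}|x_p)=0\qquad\text{for all }p .
\end{equation}
Every collection below consists of generic parameters and some of the $x_p$. The
function $\Omega$ is finite on disjoint parts of such a collection, because
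$z-z_s\notin\{0,\pm c\}$.

{\bf Off-shell Bethe vectors.}
Call a vector \emph{universal} if it is obtained from $\vac$, in all models at
once, by one polynomial in the $T_{i,j}(u)$ and $\lambda_i(u)^{\pm1}$. Here $u$
runs over finitely many points, derivatives in $u$ are allowed, and the
coefficients are rational functions of these points. We denote by $\BB(\bt)$ the
off-shell Bethe vectors of \cite{HLPRS17,LP21}, normalized as in \cite{LPR}. As
in those papers, they are universal vectors, symmetric in the parameters of each
color and defined on the collections just described. Beyond this we use only the
two formulas of the next subsection.

\section{Bethe vectors in $\gln$- and $\oN$-invariant models}\label{statement}

\subsection{Action formulas for $T_{n',n}(z)$ and $\sT_s$}

Put $\nu(\bt)=g(z_1,\bt^0)/h(z,\bt^0)$. The upper right entry acts by
\begin{equation}\label{corner}
\begin{aligned}
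T_{1,n}(z)\,\BB(\bt)&=\lambda_n(z)\,h(\bt^1,z)\,h(z,\bt^{n-1})\,
\BB(\bt\cup\bx_{1,n})&&\text{for }\gln,\\
T_{-n,n}(z)\,\BB(\bt)&=-\kappa_n\lambda_n(z)\,\nu(\bt)\,
\frac{h(z,\bt^{n-1})}{g(z_n,\bt^{n-1})}\,\BB(\bt\cup\bx_{-n,n})&&\text{for }\oN .
\end{aligned}
\end{equation}
For both algebras the zero modes act by
\begin{equation}\label{zm}
\sT_s\,\BB(\bt)=\sum_{y\in\bt^s}\bigl(\chi_{s+1}\,\alpha_s(y)\,
\Omega(\bt\setminus y\,|\,y)-\chi_s\,\Omega(y\,|\,\bt\setminus y)\bigr)\,
\BB(\bt\setminus y).
\end{equation}
For $\oN$ these are \cite[Propositions 3.1 and 3.2]{LP21}. For $\gln$ they come
from \cite{HLPRS17,HLPRS20}, and are recalled in the present normalization in
\cite[Section 3.1]{LPR}.

\subsection{Rectangular recurrence relations}

For all integers $\ell$ and $k$ define
\[
\psi_\ell(\bt)=\begin{cases}
g(z,\bt^{\ell-1})\,h(\bt^\ell,z),&\ell>0,\\
g(z_0,\bt^0),&\ell=0,\\[1mm]
\dfrac{g(\bt^{-\ell},z_{-\ell})}{g(z_{-\ell},\bt^{-\ell-1})},&\ell<0,
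\end{cases}\qquad
\phi_k(\bt)=\begin{cases}
h(z,\bt^{k-1})\,g(\bt^k,z),&k>0,\\
g(z,\bt^0),&k=0,\\[1mm]
\dfrac{g(z_{-k-1},\bt^{-k-1})}{g(\bt^{-k},z_{-k-1})},&k<0.
\end{cases}
\]
For $\ell<k$ put
\[
m_{\ell,k}=\sigma_{-\ell-k}\,(\kappa_k)^{\delta_{k,-\ell}},\qquad
\mu^k_\ell(\bt)=m_{\ell,k}\,\lambda_k(z)\,\psi_\ell(\bt)\,\phi_k(\bt)\,
\nu(\bt)^{\delta_{\ell<0<k}},
\]
where $\delta$ with a condition as subscript is the indicator of that condition.

\begin{thm}[Liashyk, Pakuliak, Ragoucy]\label{main}
For $\gln$ and $\oN$, and for all $\ell<k$ in $I$,
\begin{multline}\label{rr}
\mu^k_\ell(\bt)\,\BB(\bt\cup\bx_{\ell,k})=
\sum_{i=n'}^{\ell}\sum_{j=k}^n\sum_{\rm part}
\sigma_{-i}\,\sigma_j\,\psi_\ell(\bt_\so)\,\phi_k(\bt_\sth)\,\alpha(\bt_\sth)\\
\times\Omega(\bt_\so|\bt_\st)\,\Omega(\bt_\so|\bt_\sth)\,\Omega(\bt_\st|\bt_\sth)\,
T_{i,j}(z)\,\BB(\bt_\st).
\end{multline}
The inner sum runs over the partitions $\bt=\bt_\so\sqcup\bt_\st\sqcup\bt_\sth$
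with $|\bt^s_\so|=|\bx^s_{i,\ell}|$ and $|\bt^s_\sth|=|\bx^s_{k,j}|$ for every
color $s$. It is zero if there is no such partition.
\end{thm}

\begin{rem}
In the notation of \cite{LPR}, the vector $\BB(\bt\cup\bx_{\ell,k})$ is
$\mathcal Z^k_\ell\cdot\BB(\bt)$, and the scalar factor after
$\sigma_{-i}\sigma_j$ is $\Xi^{\ell,k}_{i,j}$. The cardinalities written there
with step functions count how many of the two integers $s$, $-s-1$ lie in
$[i,\ell)$ and in $[k,j)$, so they agree with ours. The sign
$(\sigma_{-i})^{\delta_{\ell\ge0}}(\sigma_j)^{\delta_{k\le0}}$ used there equals
$\sigma_{-i}\sigma_j$, because $i\le\ell$ and $j\ge k$. Thus \eqref{rr} is
\cite[Theorem 4.1]{LPR} for $\oN$. For $\gln$ we have
$m_{\ell,k}=\sigma_{-i}\sigma_j=-1$ and $\Omega(\bt_\so|\bt_\sth)=1$. Cancelling
the sign gives \cite[Theorem 3.1]{LPR}.
\end{rem}

The case $(\ell,k)=(n',n)$ of \eqref{rr} is exactly \eqref{corner}.

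\section{Matrix form of the recurrence relations}\label{matrix}

\subsection{Shuffle product}

For two functions $F$, $G$ of a collection, at least one of them scalar, put
\[
(F*G)(\bt)=\sum_{\bt=\bt_\so\sqcup\bt_\st}\Omega(\bt_\so|\bt_\st)\,
F(\bt_\so)\,G(\bt_\st).
\]
The product is associative, since both bracketings of three factors give the
weight $\Omega(\bt_\so|\bt_\st)\Omega(\bt_\so|\bt_\sth)\Omega(\bt_\st|\bt_\sth)$.
Juxtaposition denotes the pointwise product, so that
$\alpha(F*G)=\alpha F*\alpha G$. Matrices of functions are multiplied using $*$,
and a numerical entry stands for a function supported on the empty collection.

For $i\le j$ let $\one_{i,j}(\bt)$ be $1$ if $|\bt^s|=|\bx^s_{i,j}|$ for all $s$,
and $0$ otherwise. For $i>j$ let $\one_{i,j}=0$. Put
\[
e_s=\one_{s,s+1},\qquad V_s=e_s\mathbf I+\sE_s\qquad(s\in J).
\]
Then \eqref{zm} reads
\begin{equation}\label{zmB}
\sT_s\BB=\chi_{s+1}\,\BB*\alpha e_s-\chi_s\,e_s*\BB .
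\end{equation}
By \eqref{comm} and \eqref{zmB}, the matrix $T\BB$ with entries $T_{i,j}(z)\BB$
satisfies
\begin{equation}\label{zmTB}
\sT_s(T\BB)=\chi_{s+1}\,(T\BB)*\alpha V_s-\chi_s\,V_s*(T\BB).
\end{equation}

\subsection{Adding a string}

We first identify the factors of $\mu^k_\ell$. Put
\[
\Psi_\ell=\psi_\ell\,\nu^{\delta_{\ell<0}},\qquad
\Phi_k=\phi_k\,\nu^{-\delta_{k\le0}},\qquad
N_{\ell,k}=\prod_{\ell\le p<q<k}\Omega(x_p|x_q),
\]
and introduce the signs
\[
a_\ell=\begin{cases}-1,&\ell\ge0,\\(-1)^\ell,&\ell<0,\end{cases}\qquad
b_k=\begin{cases}1,&k>0,\\(-1)^{k-1},&k\le0.\end{cases}
\]

\begin{lem}\label{norm}
For $\ell<k$,
\[
\Omega(\bx_{\ell,k}|\bt)=\frac{\Psi_k(\bt)}{\Psi_\ell(\bt)},\qquad
\Omega(\bt|\bx_{\ell,k})=\frac{\Phi_\ell(\bt)}{\Phi_k(\bt)},\qquad
\frac1{N_{\ell,k}}=a_\ell\,b_k\,m_{\ell,k}.
\]
\end{lem}

\begin{proof}
The first two formulas telescope, so it suffices to treat one parameter. If $y$
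has color $s>0$, then
\begin{equation}\label{single}
\Omega(y|\bt)=\frac{g(y,\bt^s)\,h(\bt^{s+1},y)}{g(y,\bt^{s-1})\,h(\bt^s,y)},\qquad
\Omega(\bt|y)=\frac{h(y,\bt^{s-1})\,g(\bt^s,y)}{h(y,\bt^s)\,g(\bt^{s+1},y)} .
\end{equation}
At $y=z$ these are $\psi_{s+1}/\psi_s$ and $\phi_s/\phi_{s+1}$. At $y=z_s$ they
are $\psi_{-s}/\psi_{-s-1}$ and $\phi_{-s-1}/\phi_{-s}$, because
$h(t,z_s)=1/g(t,z_{s+1})$ and $h(z_s,t)=1/g(z_{s-1},t)$. For color $0$,
\begin{align*}
\Omega(x_0|\bt)&=\frac{g(z,\bt^0)h(\bt^1,z)}{g(z_0,\bt^0)}=\frac{\psi_1}{\psi_0},&
\Omega(x_{-1}|\bt)&=\frac{h(z,\bt^0)g(z_0,\bt^0)}{g(\bt^1,z_1)}
=\frac{\psi_0}{\nu\psi_{-1}},\\
\Omega(\bt|x_0)&=\frac{g(z,\bt^0)}{g(z_1,\bt^0)g(\bt^1,z)}=\frac{\phi_0}{\nu\phi_1},&
\Omega(\bt|x_{-1})&=\frac{g(z_0,\bt^0)}{g(z,\bt^0)g(\bt^1,z_0)}
=\frac{\phi_{-1}}{\phi_0}.
\end{align*}

In $N_{\ell,k}$, a pair with $0\le p<q$ contributes $1$. A pair with $p<q<0$
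contributes $-1$ if $q=p+1$, and $1$ otherwise. This proves the last formula
unless $\ell<0<k$. In that case these pairs give $(-1)^{\ell+1}$. The remaining
factors are $\omega_{r,q}=\Omega(x_{-r-1}|x_q)$ with $0\le r<-\ell$ and
$0\le q<k$. They equal $1$ except for
\[
\omega_{0,0}=\frac1{\kappa_1},\qquad \omega_{r-1,r}=\kappa_r,\qquad
\omega_{r,r-1}=-\kappa_r,\qquad
\omega_{r,r}=-\frac1{\kappa_r\kappa_{r+1}}\qquad(r\ge1).
\]
Their product over the square of side $d=\min(-\ell,k)$ telescopes to
$1/\kappa_d$. The rest of the rectangle gives $\kappa_d$ if $k>-\ell$, and
$-\kappa_d$ if $k<-\ell$. Hence $N_{\ell,k}=(-1)^\ell/m_{\ell,k}$, as claimed.
\end{proof}

For $\ell\le k$ define
\[
(\D_{\ell,k}F)(\bt)=\frac{\Psi_\ell(\bt)\,\Phi_k(\bt)}{N_{\ell,k}}\,
F(\bt\cup\bx_{\ell,k}),
\]
and put $\D_{\ell,k}=0$ for $\ell>k$. Let $\D(F)$ be the matrix
$(\D_{\ell,k}F)_{\ell,k\in I}$. We shall also use the indices $\pm(n+1)$, for
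functions $F$ that admit parameters of an extra color $n$. The argument $\bt$ of
$\D_{\ell,k}F$ always has its colors in $J$.

\begin{prop}\label{hom}
One has $\D_{\ell,k}(F*G)=\sum_{p=\ell}^k\D_{\ell,p}F*\D_{p,k}G$. In particular,
$\D(F*G)=\D(F)*\D(G)$.
\end{prop}

\begin{proof}
By \eqref{zero}, a term of $(F*G)(\bt\cup\bx_{\ell,k})$ vanishes if some
$x_{q+1}$ goes to $F$ while $x_q$ goes to $G$. In the other terms $F$ receives
$\bt_\so\cup\bx_{\ell,p}$ and $G$ receives $\bt_\st\cup\bx_{p,k}$, for some
$\ell\le p\le k$. By Lemma~\ref{norm}, the weight of such a term is
\[
\Omega(\bt_\so\cup\bx_{\ell,p}\,|\,\bt_\st\cup\bx_{p,k})=
\Omega(\bt_\so|\bt_\st)\,\frac{\Phi_p(\bt_\so)}{\Phi_k(\bt_\so)}\,
\frac{\Psi_p(\bt_\st)}{\Psi_\ell(\bt_\st)}\,
\frac{N_{\ell,k}}{N_{\ell,p}N_{p,k}} .
\]
Multiplying by $\Psi_\ell(\bt)\Phi_k(\bt)/N_{\ell,k}$ gives the claim, since
$\Psi_\ell$ and $\Phi_k$ are multiplicative under unions.
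\end{proof}

The function $e_s$ is supported on single parameters. Hence the matrix
$M_s=\D(e_s)$ is upper bidiagonal, with numerical entries above the diagonal:
\begin{equation}\label{M}
(M_s)_{p,p+1}=\delta_{s,\col(p)} .
\end{equation}
Its diagonal entries will not be needed.

\subsection{Intertwining relations}

Arrange the coefficients of \eqref{rr} in two lower triangular matrices indexed
by $I$:
\[
A_{\ell,i}=a_\ell\,\sigma_{-i}\,\psi_\ell\,\one_{i,\ell},\qquad
C_{j,k}=b_k\,\sigma_j\,\phi_k\,\one_{k,j}.
\]
We derive both from the functions
\[
U_i=\sigma_{-i}\,\one_{i,n+1}=\sigma_{-i}\,\one_{-n-1,-i},\qquad -n\le i\le n,
\]
of collections with colors $0,\dots,n$. The two expressions agree because
$\col(p)=\col(-p-1)$.

\begin{lem}\label{root}
For $0\le s<n$ and $-n\le i\le n$,
\[
e_s*U_i-U_i*e_s=\delta_{i,s+1}\,U_s-\delta_{i,-s}\,U_{-s-1}.
\]
\end{lem}

This is a residue computation, given in Appendix~\ref{ApA}.

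\begin{prop}\label{inter}
For $s\in J$ one has $M_s*A=A*V_s$ and $V_s*C=C*M_s$.
\end{prop}

\begin{proof}
Consider $\oN$ first. For the row $U=(U_i)_{i\in I}$ and the column
$U'=(U_{-j})_{j\in I}$, Lemma~\ref{root} says that
\begin{equation}\label{UU}
e_s*U=U*V_s,\qquad V_s*U'=U'*e_s .
\end{equation}
On collections with colors in $J$ we have $\Psi_{n+1}=\Phi_{n+1}=1$ and
$\Psi_{-n-1}=1/\Phi_{-n-1}=\nu$. Also $m_{\ell,n+1}=-1$ and $m_{-n-1,k}=1$ for
$\ell,k\in I$. Lemma~\ref{norm} therefore gives
\[
\D_{\ell,n+1}U_i=-A_{\ell,i},\qquad \D_{-n-1,k}U_{-j}=(-1)^{n+1}C_{j,k}.
\]
The factors $\nu$ drop out because $\bx_{i,\ell}$ for $\ell<0$, and $\bx_{k,j}$
for $k>0$, contain no parameter of color $0$.

Apply $\D_{\ell,n+1}$ to the first relation in \eqref{UU} and $\D_{-n-1,k}$ to
the second, and expand by Proposition~\ref{hom}. For $p\in I$ the maps
$\D_{p,n+1}$ and $\D_{-n-1,p}$ add a parameter of color $n$, so they annihilate
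$e_s$ and all entries of $V_s$. The maps $\D_{n+1,n+1}$ and $\D_{-n-1,-n-1}$
leave these functions unchanged. What remains is $M_s*A=A*V_s$ and
$V_s*C=C*M_s$.

For $s\ge1$, no entry of $M_s$ or $V_s$ connects $\{1,\dots,n\}$ with the other
indices. Both relations thus restrict to this block, which is the case of $\gln$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

In the orthogonal case we need, once, to separate terms by their twisting
parameters. This principle is used in \cite{LP21} and \cite[Remark 2.2]{LPR}. For
completeness, Appendix~\ref{ApB} proves the instance required here.

\begin{lem}\label{twist}
If universal vectors $X$, $X'$ satisfy $\chi_nX=\chi_{n-1}X'$ in every
$\oN$-invariant model, then $X=X'=0$.
\end{lem}

Let $\Lambda=\operatorname{diag}(\lambda_k(z))_{k\in I}$ and
\[
\Delta=\D(\BB)\,\Lambda-A*(T\BB)*\alpha C .
\]
For $\ell<k$, Lemma~\ref{norm} gives
$\lambda_k(z)\Psi_\ell\Phi_k/N_{\ell,k}=a_\ell b_k\,\mu^k_\ell$. So
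$\Delta_{\ell,k}$ is $a_\ell b_k$ times the difference of the two sides of
\eqref{rr}, and we must show that this function vanishes. By \eqref{corner},
$\Delta_{n',n}=0$.

Each of the two terms of $\Delta$, and hence $\Delta$ itself, satisfies
\begin{equation}\label{key}
\sT_s\Delta=\chi_{s+1}\,\Delta*\alpha M_s-\chi_s\,M_s*\Delta .
\end{equation}
For the first term, apply Proposition~\ref{hom} to \eqref{zmB} and note that
$\D(\alpha e_s)\Lambda=\Lambda\,\alpha M_s$ by \eqref{alx}. For the second,
multiply \eqref{zmTB} by $A$ on the left and by $\alpha C$ on the right, and use
Proposition~\ref{inter}.

Suppose that $\Delta_{\ell,k}=0$. By \eqref{M}, the $(\ell,k)$ entry of
\eqref{key} reduces to
\begin{equation}\label{step}
\chi_{s+1}\,\delta_{s,\col(k-1)}\,\Delta_{\ell,k-1}
=\chi_s\,\delta_{s,\col(\ell)}\,\Delta_{\ell+1,k},\qquad s\in J .
\end{equation}
If $k-\ell\ge2$ and $\ell+k\ne0$, the colors $\col(k-1)$ and $\col(\ell)$ differ.
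Taking $s$ equal to each in turn gives
\begin{equation}\label{spread}
\Delta_{\ell,k-1}=\Delta_{\ell+1,k}=0 .
\end{equation}

For $\gln$ the sum $\ell+k$ is never zero, so \eqref{spread} leads from $(1,n)$
to every pair $\ell<k$.

For $\oN$, relation \eqref{step} at $(-n,n)$ with $s=n-1$ reads
$\chi_n\Delta_{-n,n-1}=\chi_{n-1}\Delta_{-n+1,n}$. Both entries vanish by
Lemma~\ref{twist}. Now let $\ell<k$ and $(\ell,k)\ne(-n,n)$. If $\ell+k\ge0$, move
in unit steps from $(-n+1,n)$ to $(\ell,n)$ and then to $(\ell,k)$. If
$\ell+k<0$, move from $(-n,n-1)$ to $(-n,k)$ and then to $(\ell,k)$. Every step
starts at a pair with nonzero sum and with difference at least $2$, so
\eqref{spread} applies. Hence $\Delta_{\ell,k}=0$.\qed

\section{Conclusion}\label{conclusion}

The rectangular recurrence relations for $\gln$ and $\oN$ state that the matrices
$\D(\BB)\Lambda$ and $A*(T\BB)*\alpha C$ agree above the diagonal. Up to
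$\lambda_k(z)$ and a sign, the factor $\mu^k_\ell$ is the normalization that
makes $\D$ multiplicative. The matrices $A$ and $C$ are obtained by adding
strings to constant functions of rank one higher. We have not treated the
$\mathfrak{sp}_{2n}$ and $\mathfrak o_{2n}$ relations of \cite{LPR26a}, which
would require their own versions of Proposition~\ref{hom} and Lemma~\ref{root}.

\appendix

\section{Proof of Lemma~\ref{root}}\label{ApA}

Rescale the parameters so that $c=1$, and let $d_q=|\bx^q_{i,n+1}|$. The sequence
$(d_0,\dots,d_n)$ consists of $i$ zeros followed by ones if $i\ge0$, and of $-i$
twos followed by ones if $i<0$. The function
$e_s*\one_{i,n+1}-\one_{i,n+1}*e_s$ is supported on the collections with
$|\bt^q|=d_q+\delta_{q,s}$, where its value is
\[
K=\sum_{y\in\bt^s}\bigl(\Omega(y\,|\,\bt\setminus y)
-\Omega(\bt\setminus y\,|\,y)\bigr).
\]
In view of the signs in $U_i$, we must show that $K=1$ if $i=s+1$ or $i=s=0$,
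that $K=-1$ if $i=-s<0$, and that $K=0$ otherwise. It is enough to take $\bt$
generic. Let $u$ be a variable of color $s$. We exhibit a rational function
$W(u)$ whose finite residues add up to $K$. Then $K$ is the coefficient of
$u^{-1}$ in the expansion of $W$ at infinity.

{\bf The case $\boldsymbol{s>0}$.}
Take $W(u)=\Omega(u|\bt)$. By \eqref{single}, $W(u+1)=\Omega(\bt|u)$. The poles
of $W$ are at $y$ and $y+1$ for $y\in\bt^s$, with residues
$\Omega(y\,|\,\bt\setminus y)$ and $-\Omega(\bt\setminus y\,|\,y)$. At infinity,
\[
W(u)\sim(-1)^{d_s+d_{s+1}+1}\,u^{\,d_{s-1}-2d_s+d_{s+1}-2}.
\]
The exponent is at most $-2$ unless $(d_{s-1},d_s,d_{s+1})$ is $(0,0,1)$ or
$(2,1,1)$. These are the cases $i=s+1$ and $i=-s$, where $W\sim u^{-1}$ and
$W\sim-u^{-1}$ respectively.

{\bf The case $\boldsymbol{s=0}$.}
Let $Y(u)=\prod_{y\in\bt^0}(u-y)$ and $P(u)=\prod_{v\in\bt^1}(v-u+\frac12)$, of
degrees $r=d_0+1$ and $d_1\le2$. Take
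\[
W(u)=2\,\Omega(u|\bt)+2\,\Omega(\bt|u)
=2\,\frac{Y(u+\frac12)P(u-\frac12)+Y(u-\frac12)P(u+\frac12)}{Y(u)} .
\]
Its residue at $y\in\bt^0$ is the corresponding summand of $K$. Since $K$ is
invariant under a common translation of the parameters, we may assume that
$\sum_{y\in\bt^0}y=0$. Then $Y'/Y=r/u+O(u^{-3})$ and
$Y''/Y=r(r-1)/u^2+O(u^{-4})$. In Taylor's formula for the numerator the odd
orders cancel, and we get
\[
W=4P+\frac{P''}2+\frac{r(r-1)P}{2u^2}-\frac{rP'}u+O(u^{-2}),
\qquad\text{so}\qquad K=\frac{r(r-3)}2\,P'(0).
\]
If $i<0$ then $r=3$, and if $i\ge2$ then $P=1$. In both cases $K=0$. If
$i\in\{0,1\}$, then $r\in\{1,2\}$ and $P'=-1$, so $K=1$.\qed

\section{Proof of Lemma~\ref{twist}}\label{ApB}

The idea is that a long chain of sites with a distant inhomogeneity acts as a
twist at finite $u$, but does not change $T(\infty)$. Consider the two-site
monodromy matrix
\[
\mathcal L(u)=\frac{R_{02}(u,w+c\kappa_n)\,R_{01}(u,w)}{1-g(u,w)^2}.
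\]
It satisfies $\mathcal L(u)^{\rm t}\mathcal L(u+c\kappa_n)=\mathbf I$, because
$R(u,w)^{\rm t}=R(w,u+c\kappa_n)$ and $R(u,w)R(w,u)=1-g(u,w)^2$. Its twist is
trivial, and its vacuum is the tensor square of the basis vector with index
$-n$. Put $H=\Ee_{n,n}-\Ee_{-n,-n}$. As $w\to\infty$, the vacuum expectation over
the two sites is
\begin{equation}\label{vev}
\bigl\langle\mathcal L(u_1)\otimes\dots\otimes\mathcal L(u_m)\bigr\rangle
=1+\frac{2c}w\,(H_1+\dots+H_m)+O(w^{-2}),
\end{equation}
where $H_q$ is $H$ acting in the $q$-th auxiliary space.

Given a model $T$, take $L$ independent copies of $\mathcal L$ with $w=2cL$ and
form the model
\[
\widetilde T(u)=\mathcal L^{(L)}(u)\cdots\mathcal L^{(1)}(u)\,\exp(-H)\,T(u).
\]
Its twisting parameters include $\tilde\chi_n=\exp(-1)\chi_n$ and
$\tilde\chi_{n-1}=\chi_{n-1}$. As $L\to\infty$, the $L$-th power of \eqref{vev}
tends to $\exp(H)^{\otimes m}$. The convergence is locally uniform in the $u_q$,
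so it also holds for derivatives. Thus the vacuum expectation of
$\widetilde T(u_1)\otimes\dots\otimes\widetilde T(u_m)$ over the added sites
tends to $T(u_1)\otimes\dots\otimes T(u_m)$, and $\tilde\lambda_i(u)$ tends to
$\lambda_i(u)$.

Write the hypothesis in the model $\widetilde T$ and take the vacuum component in
the added sites. This is a linear relation among a fixed finite family of vectors
of the model $T$, in which only the scalar coefficients depend on $L$. Its limit
is $\exp(-1)\chi_nX=\chi_{n-1}X'$. Together with $\chi_nX=\chi_{n-1}X'$, this
gives $X=X'=0$.\qed

\end{document}
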